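\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[An entropy proof of stability for the Stein method]{A short entropy proof of stability for the particle system in the Stein gradient descent method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
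The Stein gradient descent method samples a target distribution by means of deterministic interacting particles. Carrillo and Skrzeczkowski proved that particles starting at distance $1/N$ from the target stay close to it up to times of order $\sqrt{N}$. Their proof analyzes a nonlocal dual equation. We give a direct proof of their theorem. The idea is to let the flow generated by the particles transport the target itself. The transported target has a density, so its Kullback-Leibler divergence obeys the usual dissipation identity, up to one error term proportional to the initial distance. A weighted Pinsker inequality closes the estimate. The argument also removes the restriction to potentials of at most quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

The Stein gradient descent method of Liu and Wang \cite{LW} approximates a probability distribution $\rho_{\infty}=e^{-V}/Z$ on $\Rd$ without using the constant $Z$. Given a positive-definite kernel $K$, its continuous-time version moves $N$ particles according to
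\begin{equation}\label{eq:ODE}
\partial_t x^i = -\frac{1}{N}\sum_{j=1}^N \Big[\nabla K(x^i-x^j)+K(x^i-x^j)\,\nabla V(x^j)\Big].
\end{equation}
Their empirical measure $\rho^N_t=\frac1N\sum_{i=1}^N\delta_{x^i(t)}$ is a measure solution to
\begin{equation}\label{eq:PDE}
\partial_t\rho_t+\DIV(\rho_t\,v[\rho_t])=0,\qquad v[\nu]:=-K\ast(\nabla\nu+\nu\,\nabla V).
\end{equation}
For solutions with a density, this equation dissipates the Kullback-Leibler divergence
$$
\KL(\sigma\|\rho_\infty)=\int_{\Rd} f\log f\diff\rho_\infty,\qquad \sigma=f\rho_\infty,
$$
see \cite{Liu,LLN}. For an empirical measure the divergence is infinite, so this fact cannot be applied directly. Lu, Lu and Nolen \cite{LLN} compared measure solutions in the Wasserstein distance, with a constant that is doubly exponential in time. This controls the particles for $t\lesssim\log\log N$. Near $\rho_\infty$, Carrillo and Skrzeczkowski \cite{CS} reached algebraic time scales.

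\subsection{Main results} We give a simpler proof of the main theorem of their paper, \cite[Theorem 1.2]{CS}, in the following form. The weighted bounded Lipschitz norm $\|\cdot\|_{\BL^*_V}$ and the weighted total variation $\|\cdot\|_{\TV_V}$ are recalled in \eqref{eq:norms}.

\begin{thm}[stability]\label{thm:main}
Under Assumption \ref{ass}, there is a constant $C_*=C_*(K,V)$ with the following property. If $\rho_t$ is a measure solution to \eqref{eq:PDE} and $\eps:=\|\rho_0-\rho_\infty\|_{\BL^*_V}$, then
\begin{equation}\label{eq:main}
\|\rho_t-\rho_\infty\|_{\BL^*_V}\le C_*\,(t+1)\,\eps\le\frac{C_*\,(t+1)\,\eps}{1-C_*\,t\,(t+1)\,\eps}
\end{equation}
for every $t\ge0$ such that $1-C_*\,t\,(t+1)\,\eps>0$.
\end{thm}

The right-hand side of \eqref{eq:main} is the bound of \cite{CS}. For $\eps\le 1/N$ it keeps $\rho^N_t$ within $O(N^{-1/2})$ of the target up to times of order $\sqrt N$. Our hypotheses form a subset of those in \cite{CS}. In particular, we do not need the joint condition on $K$ and $V$ in \cite[Assumption 3.3]{CS}, which confines that paper to $V(x)\approx|x|^p$ with $p\le2$. Here every $p>0$ is allowed.

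The proof rests on one decomposition. Let $X_t$ be the flow of the vector field $v[\rho_t]$, so that $\rho_t$ is the push-forward $X_t^{\#}\rho_0$. We write
\begin{equation}\label{eq:split}
\rho_t=\sigma_t+\nu_t,\qquad \sigma_t:=X_t^{\#}\rho_\infty,\qquad \nu_t:=X_t^{\#}(\rho_0-\rho_\infty).
\end{equation}
The signed measure $\nu_t$ carries all the atoms. It is merely transported, so it has size $O(\eps)$ as long as the displacement and the Lipschitz constant of $X_t$ are of order one. The probability measure $\sigma_t$ has a density, and its entropy can be produced only by the field $v[\nu_t]$, because $v[\sigma_t]$ dissipates it. This leads to the following bound.

\begin{thm}[entropy estimate on $\sigma_t$]\label{thm:entropy}
Under Assumption \ref{ass}, there is a constant $C=C(K,V)$ such that, for every measure solution to \eqref{eq:PDE} and every $t\ge0$,
$$
\KL(\sigma_t\|\rho_\infty)\le C\,t\,\sup_{s\in[0,t]}\Big(\|\nu_s\|_{\BL^*_V}\,\|\sigma_s-\rho_\infty\|_{\TV_V}\Big).
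$$
\end{thm}

Near $\rho_\infty$, the left-hand side controls the \emph{square} of $\|\sigma_t-\rho_\infty\|_{\TV_V}$, so this distance is $O(t\eps)$. The velocity is then $O((t+1)\eps)$, and the flow remains under control while $t(t+1)\eps$ is small. This is how Theorem \ref{thm:main} will follow.

We now compare the argument with earlier work. The proof in \cite{CS}, the only previous one we know, adapts the duality method of Caglioti and Rousset \cite{CR1,CR2}. It introduces a backward nonlocal equation and proves a weighted $L^2$ estimate for its solution. This is upgraded, term by term along characteristics, to weighted $L^\infty$ and Lipschitz estimates. The conclusion uses time continuity in $\BL^*_V$ and a nonlinear Gr\"onwall lemma. None of these steps is needed below. The two proofs share the elementary bounds on the velocity and the flow (compare \cite[Lemmas 3.5 and 6.1]{CS}), which we prove in the form we need. It is also remarked in \cite{CS} that their $L^2$ functional is formally dual to the linearized entropy. The decomposition \eqref{eq:split} lets us work with the entropy itself.

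The separate ingredients are known. Transporting one initial datum by the flow of another solution is standard in mean-field estimates in the style of Dobrushin \cite{Dob}. The derivative of the entropy along a flow is the starting point of the Stein method \cite{LW,Liu}. Lemma \ref{lem:stein} consists of Stein's identity and the nonnegativity of the squared kernel Stein discrepancy \cite{CSG,LLJ}. Lemma \ref{lem:pinsker} is a form of the weighted Pinsker inequality of Bolley and Villani \cite{BV}. Entropy has been applied to finitely many particles before. The closest work is by Das and Nagaraj \cite{DN}, who study random-batch variants of the algorithm through the entropy of a density moved by a particle-generated field, using that this field is conditionally unbiased. Banerjee, Balasubramanian and Ghosal \cite{BBG} use the entropy of the joint law of the particles to bound time averages for random initial data; see also \cite{BBK}. Our contribution is to apply the entropy to the transported target, which gives a deterministic estimate at each time and for each initial configuration.

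Sections \ref{sect:measures} and \ref{sect:ass} contain the setting, the hypotheses and two routine lemmas, whose proofs are in Appendix \ref{app}. Theorem \ref{thm:entropy} is proved in Section \ref{sect:entropy} and Theorem \ref{thm:main} in Section \ref{sect:main}. Apart from classical ODE theory, the only result quoted without proof is the method of characteristics for the linear continuity equation with a Lipschitz field.

\section{Weighted norms and measure solutions}\label{sect:measures}

Throughout, $w:=1+V$, and $C,C_1,C_2,\dots$ denote positive constants depending only on $K$ and $V$. Let $\mathcal M_V$ be the space of signed Borel measures $\nu$ on $\Rd$ for which $w$ is $|\nu|$-integrable. For $\nu\in\mathcal M_V$ we set
\begin{equation}\label{eq:norms}
\|\nu\|_{\BL^*_V}:=\sup_{\|\varphi\|_{\BL}\le1}\int_{\Rd}\varphi\,w\diff\nu,\qquad
\|\nu\|_{\TV_V}:=\int_{\Rd}w\diff|\nu|,
\end{equation}
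where $\|\varphi\|_{\BL}$ is the sum of $\|\varphi\|_{L^\infty}$ and the Lipschitz constant of $\varphi$. Clearly $\|\nu\|_{\BL^*_V}\le\|\nu\|_{\TV_V}$. The velocity in \eqref{eq:PDE} is linear in $\nu\in\mathcal M_V$ and is given by
\begin{equation}\label{eq:v}
v[\nu](x)=-\int_{\Rd}b(x,y)\diff\nu(y),\qquad b(x,y):=\nabla K(x-y)+K(x-y)\,\nabla V(y).
\end{equation}

\begin{Def}[measure solution]\label{def:sol}
A measure solution to \eqref{eq:PDE} is a narrowly continuous family $\{\rho_t\}_{t\ge0}$ of probability measures which satisfies \eqref{eq:PDE} in the sense of distributions and has $\sup_{t\in[0,T]}\int_{\Rd}w\diff\rho_t<\infty$ for each $T>0$.
\end{Def}

This is the class considered in \cite{CS}. It contains the empirical measures of \eqref{eq:ODE}.

\section{Assumptions on $K$ and $V$ and their consequences}\label{sect:ass}

\begin{Ass}\label{ass} The kernel and the potential have the following properties:
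\begin{itemize}
\item $K\in W^{3,\infty}(\Rd)$, and $\int_{\Rd}(K\ast\xi)\cdot\xi\diff x\ge0$ for all $\xi\in C_c^\infty(\Rd;\Rd)$;
\item $V$ is smooth and nonnegative, and for some $p,R>0$ and all $|x|>R$,
$$
V(x)\ge\tfrac1C(|x|^p-1),\quad |\nabla V(x)|\le C(|x|^{p-1}+1),\quad |\nabla^2V(x)|\le C(|x|^{p-2}+1).
$$
\end{itemize}
\end{Ass}

All of these conditions are part of \cite[Assumptions 3.1 and 3.3]{CS}. The growth conditions enter only through their immediate consequences
\begin{equation}\label{eq:V}
|\nabla V|+|\nabla^2V|\le C\,w,\qquad \lim_{|x|\to\infty}\frac{1+|\nabla V|}{w}=0,\qquad M:=\int_{\Rd}w^2e^{w/2}\diff\rho_\infty<\infty.
\end{equation}
For a $C^1$ vector field $u$ we write $\|u\|_{C^1}:=\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}$.

\begin{lem}[the velocity]\label{lem:velocity}
We have $v[\rho_\infty]=0$. For each $\nu\in\mathcal M_V$, the field $v[\nu]$ is of class $C^1$ and $\|v[\nu]\|_{C^1}\le C\,\|\nu\|_{\BL^*_V}$.
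\end{lem}

\begin{lem}[the flow]\label{lem:flow}
Let $\rho_t$ be a measure solution to \eqref{eq:PDE}. The equation $\partial_tX_t=v[\rho_t](X_t)$, $X_0(x)=x$, defines $C^1$ diffeomorphisms of $\Rd$, and $\rho_t=X_t^{\#}\rho_0$. The function
$$
A(t):=\int_0^t\|v[\rho_s]\|_{C^1}\diff s
$$
is finite and continuous, and for all $\nu\in\mathcal M_V$,
\begin{equation}\label{eq:flow}
w\circ X_t\le e^{CA(t)}\,w,\qquad \|X_t^{\#}\nu\|_{\BL^*_V}\le C\,e^{CA(t)}\,\|\nu\|_{\BL^*_V}.
\end{equation}
\end{lem}

Both lemmas are proved in Appendix \ref{app}. By \eqref{eq:flow}, the measures $\sigma_t$ and $\nu_t$ from \eqref{eq:split} belong to $\mathcal M_V$, and their $\TV_V$ norms are bounded on bounded time intervals.

\section{The entropy estimate (proof of Theorem \ref{thm:entropy})}\label{sect:entropy}

Let $\St u:=\DIV u-\nabla V\cdot u$ be the Stein operator. Lemma \ref{lem:velocity} and \eqref{eq:V} give the pointwise bound
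\begin{equation}\label{eq:Sbound}
|\St v[\nu]|\le C\,\|\nu\|_{\BL^*_V}\,w.
\end{equation}

\begin{lem}\label{lem:stein}
For every $\nu\in\mathcal M_V$,
$$
\int_{\Rd}\St v[\nu]\diff\rho_\infty=0,\qquad \int_{\Rd}\St v[\nu]\diff\nu\ge0.
$$
\end{lem}

\begin{proof}
Put $u=v[\nu]$. The identity holds because $\rho_\infty\,\St u=\DIV(\rho_\infty u)$ and $\rho_\infty u\in W^{1,1}$.

For the inequality, let $\eta$ be an even, compactly supported mollifier and let $\xi:=\nabla\eta\ast\nu+\eta\ast(\nu\,\nabla V)$. Then $\xi\in L^1$ and $K\ast\xi=-\eta\ast u$. Since $K$ is bounded, its positive definiteness extends from $C_c^\infty$ to $L^1$ by density. Fubini's theorem and an integration by parts give
$$
0\le\int_{\Rd}(K\ast\xi)\cdot\xi\diff x=-\int_{\Rd}(\eta\ast u)\cdot\xi\diff x=\int_{\Rd}\St(\eta\ast\eta\ast u)\diff\nu.
$$
As the support of $\eta$ shrinks to the origin, the last integrand tends to $\St u$ at every point and is bounded by $C\,\|u\|_{C^1}\,w$. Dominated convergence finishes the proof.
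\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
By the change of variables formula, $\sigma_t=f_t\,\rho_\infty$, where
$$
f_t(X_t(x))\,\rho_\infty(X_t(x))\,\det\nabla X_t(x)=\rho_\infty(x).
$$
Taking logarithms and using Liouville's formula $\partial_t\log\det\nabla X_t=(\DIV v[\rho_t])(X_t)$, we find
$$
\log f_t(X_t(x))=V(X_t(x))-V(x)-\log\det\nabla X_t(x)=-\int_0^t\St v[\rho_s](X_s(x))\diff s.
$$
By \eqref{eq:Sbound} and \eqref{eq:flow}, the last integrand is bounded by a multiple of $w(x)$, uniformly for $s\in[0,t]$. We may therefore integrate against $\rho_\infty$ and exchange the integrals:
\begin{equation}\label{eq:KL}
\KL(\sigma_t\|\rho_\infty)=\int_{\Rd}\log f_t(X_t(x))\diff\rho_\infty(x)=-\int_0^t\int_{\Rd}\St v[\rho_s]\diff\sigma_s\diff s.
\end{equation}
Now $v[\rho_s]=v[\sigma_s]+v[\nu_s]$. We apply the inequality of Lemma \ref{lem:stein} to $\sigma_s$, then its identity to $\nu_s$, and finally \eqref{eq:Sbound}:
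\begin{align*}
-\int_{\Rd}\St v[\rho_s]\diff\sigma_s\le-\int_{\Rd}\St v[\nu_s]\diff\sigma_s
&=-\int_{\Rd}\St v[\nu_s]\diff(\sigma_s-\rho_\infty)\\
&\le C\,\|\nu_s\|_{\BL^*_V}\,\|\sigma_s-\rho_\infty\|_{\TV_V}.
\end{align*}
Inserting this into \eqref{eq:KL} proves the theorem.
\end{proof}

\section{A weighted Pinsker inequality and proof of Theorem \ref{thm:main}}\label{sect:main}

\begin{lem}\label{lem:pinsker}
Let $\sigma=f\rho_\infty$ be a probability measure and let $M$ be as in \eqref{eq:V}. Then
$$
\lambda\,\|\sigma-\rho_\infty\|_{\TV_V}\le\KL(\sigma\|\rho_\infty)+M\lambda^2\qquad\text{for all }\lambda\in(0,\tfrac12].
$$
\end{lem}

\begin{proof}
For $z\in\R$ we have Young's inequality $fz\le f\log f-f+e^z$ and Taylor's bound $e^z-1-z\le z^2e^{|z|}$. Hence
$$
(f-1)\,z\le(f\log f-f+1)+z^2e^{|z|}.
$$
Take $z=\lambda\,w\,\sgn(f-1)$ and integrate against $\rho_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
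The constants $C_1,\dots,C_4$ below do not depend on $C_*$, and we take $C_*:=\max\{4C_2,C_3,C_4\}$. Fix $t$ with $C_*\,t\,(t+1)\,\eps<1$. Let $\tau$ be the largest time in $[0,t]$ such that $A(\tau)\le1$, and set
$$
D:=\sup_{s\in[0,\tau]}\|\sigma_s-\rho_\infty\|_{\TV_V}<\infty.
$$
For $s\in[0,\tau]$, estimate \eqref{eq:flow} gives $\|\nu_s\|_{\BL^*_V}\le C_1\,\eps$, and so Theorem \ref{thm:entropy} gives $\KL(\sigma_s\|\rho_\infty)\le C_2\,t\,\eps\,D$. By Lemma \ref{lem:pinsker},
$$
\lambda\,D\le C_2\,t\,\eps\,D+M\lambda^2\qquad\text{for all }\lambda\in(0,\tfrac12].
$$
Since $C_*\ge4C_2$, we have $2C_2\,t\,\eps<\frac12$. For $\lambda\in(2C_2\,t\,\eps,\frac12]$ the first term on the right is at most $\lambda D/2$, whence $D\le2M\lambda$. Letting $\lambda$ decrease to $2C_2\,t\,\eps$, we obtain $D\le4MC_2\,t\,\eps$. Thus, by \eqref{eq:split},
\begin{equation}\label{eq:final}
\|\rho_s-\rho_\infty\|_{\BL^*_V}\le\|\nu_s\|_{\BL^*_V}+D\le C_3\,(t+1)\,\eps\qquad\text{for all }s\in[0,\tau].
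\end{equation}
As $v[\rho_s]=v[\rho_s-\rho_\infty]$, Lemma \ref{lem:velocity} and \eqref{eq:final} yield
$$
A(\tau)\le C_4\,t\,(t+1)\,\eps<1.
$$
The function $A$ is continuous and $\tau$ is maximal, so $\tau=t$. Now \eqref{eq:final} with $s=t$ gives the first inequality in \eqref{eq:main}. The second holds because the denominator lies in $(0,1]$.
\end{proof}

\appendix

\section{Proofs of the lemmas from Section \ref{sect:ass}}\label{app}

Call $\psi:\Rd\to\R$ \emph{admissible} if it is locally Lipschitz and $|\psi|+|\nabla\psi|\le w$ a.e. Since $|\nabla w|\le Cw$, the product rule applied to $\psi=\varphi\,w$ and to $\varphi=\psi/w$ shows that
\begin{equation}\label{eq:equiv}
\frac1C\,\|\nu\|_{\BL^*_V}\le\sup_{\psi\text{ admissible}}\int_{\Rd}\psi\diff\nu\le C\,\|\nu\|_{\BL^*_V}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
The first claim follows from $\nabla\rho_\infty+\rho_\infty\nabla V=0$. Next, $K$, $\nabla K$ and $\nabla^2K$ are bounded and Lipschitz. Together with \eqref{eq:V}, this shows that $b$ and $\nabla_xb$ are continuous, and that the components of $b(x,\cdot)/C$ and $\nabla_xb(x,\cdot)/C$ are admissible, with $C$ independent of $x$. Hence we can differentiate \eqref{eq:v} under the integral sign, $v[\nu]$ is of class $C^1$, and the bound follows from \eqref{eq:equiv}.
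\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
Write $v_t:=v[\rho_t]$ and fix $T>0$. By Lemma \ref{lem:velocity} and the moment bound in Definition \ref{def:sol}, $v_t(x)$ and $\nabla v_t(x)$ are bounded on $[0,T]\times\Rd$. They are also continuous in $(t,x)$. Indeed, with a smooth cutoff in $y$ inserted in \eqref{eq:v}, this follows from narrow continuity. Removing the cutoff is a uniform limit, by the moment bound and because $|b|+|\nabla_xb|\le C(1+|\nabla V(y)|)=o(w(y))$. Therefore $A$ is finite and continuous, and classical ODE theory provides the diffeomorphisms $X_t$.

A narrowly continuous family of probability measures which solves $\partial_t\rho_t+\DIV(\rho_t\,v_t)=0$ on $[0,T]$, for a Borel field that is bounded and Lipschitz in $x$ uniformly in $t$, is the push-forward of $\rho_0$ by the flow of that field \cite[Proposition 8.1.8]{AGS}. Hence $\rho_t=X_t^{\#}\rho_0$.

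Finally, $|\partial_t\log w(X_t)|\le C\,\|v_t\|_{L^\infty}$ and $\partial_t\nabla X_t=\nabla v_t(X_t)\,\nabla X_t$. Integrating in time gives $w\circ X_t\le e^{CA(t)}\,w$ and, in the operator norm, $|\nabla X_t|\le e^{A(t)}$. Consequently, $e^{-CA(t)}\,\psi\circ X_t$ is admissible whenever $\psi$ is, after enlarging $C$. The second estimate in \eqref{eq:flow} now follows from \eqref{eq:equiv}.
\end{proof}

\end{document}
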